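\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IX}{\mathbf{I}_X}
\newcommand{\MX}{\mathbf{M}_X}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
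\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title[Inseparable obstruction and descent]{Inseparable obstruction and descent
for hyperelliptic curves over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10; 14H25; 14H37; 14G17; 13A50}
\keywords{Hyperelliptic curve; descent; imperfect field; field of moduli;
invariants; wild automorphism}

\begin{document}

\begin{abstract}
  Let $X$ be a hyperelliptic curve whose moduli point is rational over a field
  $k$ of characteristic $p \neq 2$, which need not be perfect. We determine all
  extensions of $k$ over which $X$ has a model. Besides the conic that governs
  the problem over perfect fields, there is exactly one further obstruction: the
  absolute invariants of $X$ have to be $q$-th powers, where $q$ is the
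  $p$-part of $\# \Aut (X)$. This leads to a sharp bound for the degree of the
  extension needed, which can be exponential in the genus.

  The proof compares the residue fields of the moduli space of curves with
  fields of moduli. In odd characteristic we determine for every curve whether
  these fields coincide, and for ordinary curves we compute the residue field in
  every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic $p$, and let $X$ be a curve of genus $g
\geq 2$ over its algebraic closure whose point $[X]$ on the coarse moduli space
$\Mm_g$ is $k$-rational. The descent problem asks whether $X$ has a model over
$k$, and if not, over which extensions of $k$ it acquires one. If $X$ is
hyperelliptic and $p \neq 2$, then one can also ask for a \emph{hyperelliptic
model}, that is, one of the form $y^2 = f(x)$.

For perfect $k$, the hypothesis means that $X$ is isomorphic with its Galois
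conjugates, and both questions have been answered for hyperelliptic curves. The
answer depends on the quotient $\Gbar$ of $\Aut (X)$ by the hyperelliptic
involution. Huggins~\cite{huggins} proved that there is no obstruction unless
$\Gbar$ is \emph{tamely cyclic}, that is, cyclic of order prime to $p$. Building
on work of Mestre~\cite{mestre} and D\`ebes--Emsalem~\cite{de}, Lercier,
Ritzenthaler and Sijsling~\cite[Thms.~1.13, 3.14, 3.19]{lrs} then settled the
tamely cyclic case. They showed that the obstruction is given by a conic $B_0$,
which they described by an explicit norm equation. In particular, a quadratic
extension of $k$ always suffices. They left open what happens over imperfect
fields, such as function fields over $\FF_p$; see~\cite[Rem.~1.2, Sec.~5]{lrs}.

The difficulty is that two different fields are attached to $X$. One is the
residue field $\IX$ of $\Mm_g$ at $[X]$, which we call the \emph{field of
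invariants}. The other is the \emph{field of moduli} $\MX$, the intersection of
the fields of definition of $X$. The extension $\MX | \IX$ is purely
inseparable, and it goes back to Sekiguchi~\cite{sekiguchi} that it can be
nontrivial. It is trivial if $p$ does not divide $\# \Aut (X)$;
see~\cite[Sec.~3.2]{bv}. Moreover, descent to fields that already contain $\MX$
is understood, by Huggins~\cite[Thm.~1.6.9]{huggins-thesis} and more recently by
Bresciani~\cite{bresciani}. What these results do not provide is a way to find
$\MX$ from the point $[X]$.

Let $q$ be the largest power of $p$ that divides $\# \Aut (X)$. We show in
Theorem~\ref{thm:odd} that for $p$ odd
\begin{equation*}
  \IX = \MX^{\,q}
\end{equation*}
holds for all hyperelliptic curves. It also holds for all ordinary curves, and
for all curves without a point stabilizer of order divisible by $p^2$. For an
arbitrary curve with $q > 1$, the same theorem gives $\MX^{\,q} \subset \IX
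\subset \MX^{\,p}$. So in odd characteristic, the two fields agree if and only
if $q = 1$ or $X$ has a model over a finite field. These statements fail in
characteristic $2$, and Theorem~\ref{thm:two} gives the formula that replaces
them for ordinary curves.

Our main result, Theorem~\ref{thm:main}, then solves the descent problem for all
hyperelliptic curves over all fields of characteristic $p \neq 2$. If $\Gbar$ is
tamely cyclic, then the conic $B_0$ remains the only obstruction. In all other
cases, $X$ has a model over $k$ if and only if $[X] \in \Mm_g (k^q)$. The bound
$2$ of~\cite{lrs} does not survive. By Theorem~\ref{thm:degree}, if $p$ divides
$(2g+1)(2g+2)$, then the largest inseparable extension that can be needed has
degree exactly $p^{\lfloor (2g+2)/p \rfloor - 1}$.

The inclusion $\MX^{\,q} \subset \IX$ follows from a standard norm argument,
which is recalled in Section~\ref{sec:fields}. For the converse, we have to show
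that all functions on the moduli space become $q$-th powers along certain
families of curves, without knowing generators for these functions. To this end,
Section~\ref{sec:def} embeds a family with an action of a $p$-group into a larger
family for which the group also acts on the base. This uses a semilinear form of
the local-global principle of Bertin and M\'ezard~\cite{bm}. The cancellation
that results is familiar from the modular invariant theory of regular
representations, as in~\cite{ek}. We compute $\IX$ in Section~\ref{sec:insep},
and apply this to hyperelliptic curves in Section~\ref{sec:descent}.
Section~\ref{sec:ex} contains examples, and Section~\ref{sec:conc} lists the
cases that we have not been able to treat.

Table~\ref{tab:results} summarizes the situation for hyperelliptic curves, with
the new results in bold.

\begin{table}[htbp]
  \centering
  \renewcommand{\arraystretch}{1.25}
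  {\small
  \begin{tabular}{|c|c|c|c|}
    \hline
    $\Gbar$ &
    \begin{tabular}{c} Obstruction, \\ $k$ perfect \end{tabular} &
    \begin{tabular}{c} Obstruction, \\ $k$ arbitrary \end{tabular} &
    \begin{tabular}{c} Degree \\ needed \end{tabular} \\ \hline\hline
    Tamely cyclic & $B_0$ \cite{lrs} & $B_0$ \cite{bresciani,bv} & $\leq 2$
    \\ \hline
    \begin{tabular}{c} Not cyclic, \\ $p \nmid \# \Gbar$ \end{tabular} &
    None \cite{huggins} & None \cite{bresciani,bv} & $1$ \\ \hline
    $p \mid \# \Gbar$ & None \cite{huggins} &
    \begin{tabular}{c} {\boldmath $[X] \notin \Mm_g (k^q)$} \\
      \textbf{Thm.~\ref{thm:main}} \end{tabular} &
    \begin{tabular}{c} {\boldmath $\leq p^{\lfloor (2g+2)/p \rfloor - 1}$} \\
      \textbf{Sharp, Thm.~\ref{thm:degree}} \end{tabular} \\ \hline
  \end{tabular}}
  \medskip
  \caption{Descent of a hyperelliptic curve with $[X] \in \Mm_g (k)$, for $p
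  \neq 2$.\label{tab:results}}
\end{table}

\subsection*{Notation}

We fix an algebraically closed field $K$ of characteristic $p \geq 0$. Fields of
definition are subfields of $K$. For such a field $k$, we write $k^s$ for its
separable closure, $k^q$ for its subfield of $q$-th powers, and $k^{1/q}$ for the
field of $q$-th roots of its elements.

Curves are smooth, proper and geometrically connected. A \emph{marked curve} is
a curve $X$ of genus $g$ together with an \'etale divisor $D$, possibly empty,
such that $2g - 2 + \deg D > 0$. We usually omit $D$ from the notation.
Automorphisms, models and deformations are understood to be those of the pair.
For a marked curve $X$ over $K$, we let $G = \Aut (X)$, and we let $q$ be the
largest power of $p$ dividing $\# G$, with $q = 1$ if $p = 0$.

A curve is \emph{ordinary} if its $p$-rank equals its genus; this includes
$\PP^1$. The stabilizer of a point $x$ in a group $P$ is denoted by $P_x$. If an
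automorphism $v \neq 1$ fixes $x$, then $i_x (v)$ is the valuation of $v(z) -
z$, where $z$ is a uniformizer at $x$. A $p$-group fixing $x$ is \emph{weakly
ramified} at $x$ if $i_x (v) = 2$ for all its nontrivial elements $v$.

\section{Fields of invariants and fields of moduli}\label{sec:fields}

Let $X$ be a marked curve over $K$. Let $\mM$ be the moduli stack of marked
curves with the same $g$ and $\deg D$, taken over the prime field. It is a smooth
separated Deligne--Mumford stack. Let $\Mm$ be its coarse moduli space.

\begin{definition}
  The \emph{field of invariants} $\IX \subset K$ is the residue field of $\Mm$
  at $[X]$. Thus $[X] \in \Mm (k)$ if and only if $\IX \subset k$.
\end{definition}

Let $A$ be the strictly henselian local ring of $\mM$ at $X$, and let $\kappa
\subset K$ be its residue field. Then $\kappa$ is the smallest separably closed
field over which $X$ has a model. We denote this model by $X_{\kappa}$. All
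elements of $G$ and all points of $D$ are defined over $\kappa$. The group $G$
acts on $A$ and on the universal curve over $A$, it acts trivially on $\kappa$,
and $A^G$ is the strictly henselian local ring of $\Mm$ at $[X]$;
see~\cite[Lem.~2.2.3]{av} and its proof. In particular, the image of $A^G$ in
$\kappa$ is $\IX^s$.

\begin{lemma}\label{lem:norm}
  Let $Q \subset G$ be a subgroup of order dividing $q$, and let $a \in A^Q$
  have image $\overline{a} \in \kappa$. Then $\overline{a}^{\, q / \# Q} \in
  \IX^s$. In particular, $\kappa^q \subset \IX^s$.
\end{lemma}
\begin{proof}
  Choose a subgroup $P \supset Q$ of order $q$. The element
  \begin{equation}\label{eq:norm}
    \frac{1}{[G : P]} \sum_{\gamma \in G / P} \gamma \Big( \prod_{v \in P / Q}
    v (a) \Big)
  \end{equation}
  lies in $A^G$ and reduces to $\overline{a}^{\, q / \# Q}$.
\end{proof}

The field $\kappa$ is therefore purely inseparable over $\IX^s$, and hence normal
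over $\IX$.

\begin{definition}
  The \emph{field of moduli} $\MX$ is the largest purely inseparable extension
  of $\IX$ inside $\kappa$.
\end{definition}

By normality we have $\kappa = \MX^s$, and Lemma~\ref{lem:norm} gives
\begin{equation}\label{eq:easy}
  \MX^{\,q} \subset \IX \subset \MX .
\end{equation}
In particular, $\MX$ is finitely generated. Every field of definition $k$ of $X$
contains $\MX$, since the elements of $\MX$ are both separable and purely
inseparable over $k$. Note also that $\MX$ consists of the elements of $\kappa$
that are fixed by all $\sigma \in \Aut (K)$ with $X^{\sigma} \cong X$.

\begin{remark}\label{rem:gerbe}
  The residual gerbe of $\mM$ at $X$ is an \'etale gerbe over a purely
  inseparable extension of $\IX$ with separable closure $\kappa$, and hence over
  $\MX$. So if $k$ contains $\IX$, then the field of moduli of $X$ over $k$ in
  the sense of~\cite{bv,bresciani} is $k \MX$. For unmarked curves, $\MX$ is also
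  the intersection of all fields of definition;
  see~\cite[Ch.~1]{huggins-thesis}.
\end{remark}

\section{Equivariant deformations}\label{sec:def}

In this section and the next, we assume that $p > 0$. Let $P \subset G$ be a
$p$-subgroup. We fix a finite $P$-stable set $\Sigma \subset X (K)$ that contains
$D$, all points with nontrivial stabilizer in $P$, and at least one point with
trivial stabilizer.

\subsection{Patching}

A \emph{$P$-ring} is a complete noetherian local $K$-algebra with residue field
$K$ on which $P$ acts by $K$-automorphisms. A \emph{$P$-deformation} of $X$ over
a $P$-ring $R$ is a deformation $\xX$ of $X$ over $R$, together with an action of
$P$ on $\xX$ that is compatible with the action on $R$ and extends that on $X$.

Let $F$ be an element of the local ring of $\Mm$ at $[X]$. Pulling it back under
the moduli map of $\xX$ gives an element $F (\xX)$ of $R$, whose formation
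commutes with base change. As the moduli map is $P$-invariant, we have
\begin{equation}\label{eq:inv}
  F (\xX) \in R^P .
\end{equation}

A \emph{local deformation} at $x \in \Sigma$ over $R$ is an $R$-algebra $B \cong
R [[z]]$ with an action of $P_x$ that extends the action on $R$, together with an
equivariant identification of $B / \mm_R B$ with $\widehat{\oO}_{X,x}$. If $x \in
D$, then we also require a $P_x$-stable section, which we take to be $z = 0$. The
completed local rings of a $P$-deformation are local deformations. For trivial
actions on the base, the following converse is the local-global principle
of~\cite{bm}.

\begin{lemma}\label{lem:patch}
  Let $R' \to R$ be an equivariant surjection of $P$-rings, and let $\xX$ be a
  $P$-deformation over $R$. For one point $x$ in each orbit in $\Sigma$, let
  $B'_x$ be a local deformation over $R'$ that lifts $B_x =
  \widehat{\oO}_{\xX,x}$. Then $\xX$ lifts to a $P$-deformation over $R'$ whose
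  completed local rings at these points are the $B'_x$.
\end{lemma}
\begin{proof}
  Let $U = X \setminus \Sigma$, and let $L_x = K ((z))$ be the fraction field of
  $\widehat{\oO}_{X,x}$. The covers $U \to U / P$ and $\Spec L_x \to \Spec
  L_x^{P_x}$ are \'etale Galois covers of affine schemes. Hence for every
  finite-dimensional $K [P]$-module $I$ we have
  \begin{equation*}
    H^1 (P , \Der_K (\oO (U)) \otimes I) = 0 , \qquad
    H^1 (P_x , L_x \partial_z \otimes I) = 0 .
  \end{equation*}
  A trivialization of a deformation of $U$, or of a punctured formal disc, lifts
  across any ideal $I$ of the base that is killed by the maximal ideal. The lifts
  form a torsor under the corresponding module above. Therefore equivariant
  trivializations lift equivariantly.

  By successive approximation, the formal restriction of $\xX$ to $U$ is thus
  isomorphic to $U \hot R$ with its diagonal action. Such an isomorphism
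  trivializes the punctured discs, and so identifies each $B_x$ with a
  $P_x$-stable subring of $L_x \hot R$. We recover $\xX$ by gluing these discs to
  $U \hot R$.

  Let $J$ be the kernel of $R' \to R$. Approximating along the ideals $J
  \mm_{R'}^n$, we lift the trivialization at each chosen point $x$ to an
  equivariant trivialization of the punctured disc of $B'_x$. This identifies
  $B'_x$ with a $P_x$-stable subring of $L_x \hot R'$. Transport these subrings,
  and their marked sections, to the other points of $\Sigma$ by means of $P$.
  Gluing them to $U \hot R'$ modulo each power of $\mm_{R'}$ gives a formal
  $P$-deformation with the required properties. It is algebraizable because $X$
  is a proper curve.
\end{proof}

\subsection{Twisting}

Let $S$ be a $P$-ring with trivial action, and let $P$ act trivially on $S [[t]]$
as well. For a $P$-deformation over this ring, \eqref{eq:inv} gives no
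information. We therefore lift to rings with a nontrivial action.

\begin{definition}\label{def:twist}
  A local deformation $B$ at $x$ over $S [[t]]$ is \emph{constant} if it comes
  from $S$ by base change. It is \emph{twistable} if it lifts along an
  equivariant surjection of $S$-algebras $R' \to S [[t]]$, where $R'$ is a
  $P_x$-ring with $S$-linear action whose invariants map into $S [[t^{\# P_x}]]$.
\end{definition}

Both properties persist when $S$ is replaced by a power series ring over $S$. If
$P_x$ is trivial, then every local deformation is constant and twistable.

\begin{proposition}\label{prop:key}
  Let $\xX$ be a $P$-deformation over $S [[t]]$, and let $x \in \Sigma$. Suppose
  that the local deformations of $\xX$ at the points of $\Sigma$ outside the
  orbit of $x$ are constant. Let $B$ be the local deformation at $x$.
  \begin{enumerate}[(i)]
    \item If $B$ is twistable, then $F (\xX) \in S [[t^{\# P}]]$.
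    \item If $B$ becomes constant when the action is restricted to a subgroup of
      index $p$ of $P_x$, then $F (\xX) \in S [[t^{\# P / p}]]$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) We use induction on $[P : P_x]$, for all $P$ and $S$ at once. Note that a
  constant local deformation lifts to any $S$-algebra with an $S$-linear action,
  by taking the diagonal action on its base change.

  If $P = P_x$, then take $R'$ as in Definition~\ref{def:twist}. By
  Lemma~\ref{lem:patch}, $\xX$ lifts to $R'$, and we conclude by~\eqref{eq:inv}.

  Otherwise, choose a normal subgroup $N$ of index $p$ in $P$ that contains
  $P_x$, and an element $\sigma \in P \setminus N$. Let $R' = S [[t_0 , \ldots ,
  t_{p-1}]]$, where $N$ acts trivially and $\sigma$ permutes the variables
  cyclically. Map $R'$ onto $S [[t]]$ by $t_i \mapsto t$, and lift $B$ to $R'$ by
  the base change $t \mapsto t_0$. Lemma~\ref{lem:patch} gives a lift $\xX'$ of
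  $\xX$.

  The $P$-orbit of $x$ is the disjoint union of the $N$-orbits of the points
  $\sigma^i x$ with $0 \leq i < p$. For $i \neq 0$, the local deformation of
  $\xX'$ at $\sigma^i x$ comes from $S [[t_j]]$ for some $j \neq 0$. So we can
  apply the induction hypothesis to $\xX'$, considered as an $N$-deformation over
  $S_0 [[t_0]]$ with $S_0 = S [[t_1 , \ldots , t_{p-1}]]$. It shows that $F
  (\xX') \in S_0 [[t_0^{\# N}]]$. But $F (\xX')$ is invariant under $\sigma$, so
  it is a series in $t_0^{\# N} , \ldots , t_{p-1}^{\# N}$. The monomials that
  are not fixed by $\sigma$ occur in orbits of length $p$, and their
  contributions cancel when we set $t_i = t$. The remaining monomials are powers
  of $(t_0 \cdots t_{p-1})^{\# N}$, which maps to $t^{\# P}$.

  (ii) If $P = P_x$, then all local deformations are constant for the given
  subgroup. We apply (i) to this subgroup and to a point with trivial stabilizer.
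  The induction step is that of (i), with all exponents divided by $p$.
\end{proof}

The next two lemmata provide the twistable deformations that we need. Both
require $p$ to be odd.

\begin{lemma}\label{lem:twistI}
  Let $p$ be odd, and let $m \geq 1$ be prime to $p$. Let $\phi : P_x \to S$ and
  $\lambda : P_x \to K$ be homomorphisms to the additive groups, with $\lambda$
  injective. A local deformation $B = S [[t,z]]$ whose action is given by
  \begin{equation*}
    v (z^{-m}) = z^{-m} + \phi (v) + t \lambda (v)
  \end{equation*}
  is twistable.
\end{lemma}

Here and below, the formula $v (z^{-m}) = z^{-m} + c$ stands for $v (z) = z (1 +
c z^m)^{-1/m}$.

\begin{proof}
  Let $P_x$ act on $R' = S [[t,\eps]]$ by $v (\eps) = \eps$ and $v (t) = t + \eps
  \lambda (v)$. The elements
  \begin{equation*}
    c_v = \phi (v) + t \lambda (v) + \tfrac{1}{2} \eps \lambda (v)^2
  \end{equation*}
  satisfy $c_{v v'} = c_v + c_{v'} + \eps \lambda (v) \lambda (v') = c_v + v
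  (c_{v'})$. Hence $v (z^{-m}) = z^{-m} + c_v$ defines an action on $R' [[z]]$.
  It preserves the section $z = 0$ and reduces to $B$ modulo $\eps$.

  Let $f (t,\eps) \in R'$ be invariant. The series $f (t + T , \eps) - f
  (t,\eps)$ in $R' [[T]]$ vanishes at all the points $T = \eps \lambda (v)$. The
  differences of these points are not zero divisors, so the series is divisible
  by $\prod_v (T - \eps \lambda (v))$. Setting $\eps = 0$, we find $f (t + T , 0)
  \equiv f (t , 0)$ modulo $T^{\# P_x}$. If $t^n$ occurs in $f (t,0)$, then $p$
  therefore divides $\binom{n}{i}$ for $0 < i < \# P_x$. This means that $\# P_x$
  divides $n$.
\end{proof}

\begin{lemma}\label{lem:twistII}
  Let $p$ be odd, and suppose that $x \notin D$ and that $P_x = \langle \sigma
  \rangle$ has order $p$. Let $B = S [[t,y]]$ be a local deformation for which $h
  = \sigma (y) - y$ is invariant and of the form $h = H (t,w)$, where $H \in S
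  [[t,W]]$ and $w = y^p - h^{p-1} y$. Then $B$ is twistable.
\end{lemma}
\begin{proof}
  The element $w = \prod_i \sigma^i (y)$ is invariant. Hence so are the values
  $H_t$ and $H_W$ of the partial derivatives of $H$ at $(t,w)$. Since $p \geq 3$,
  there is a continuous $S$-derivation $\partial$ of $B$ with
  \begin{equation*}
    \partial t = 1 , \qquad \partial y = h^{p-3} H_t H_W y^2 .
  \end{equation*}
  Differentiating the definition of $w$ gives $\partial w = h^{p-2} y (H_t + H_W
  \partial w) - h^{p-1} \partial y$, or equivalently
  \begin{equation*}
    (1 - h^{p-2} H_W y) \, \partial w = (1 - h^{p-2} H_W y) \, h^{p-2} H_t y .
  \end{equation*}
  So $\partial w = h^{p-2} H_t y$.

  Now consider the derivation $\nu = \sum_{i=0}^{p-1} \sigma^i \partial
  \sigma^{-i}$. It kills $t$. It also kills $w$, because $\sum_i \sigma^i (y) = p
  y + \binom{p}{2} h = 0$. Therefore it kills $h$, and $0 = \nu (w) = - h^{p-1}
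  \nu (y)$. The image of $h$ in $K [[y]]$ is nonzero, so $h$ is not a zero
  divisor. We conclude that $\nu = 0$.

  Let $R' = S [[t]] [\eps] / (\eps^2)$. The automorphism $(1 + \eps \partial)
  \sigma$ of $R' [[y]]$ has $p$-th power $1 + \eps \nu = 1$, so it defines a lift
  of $B$. It acts on $R'$ by $1 + \eps \, \partial / \partial t$. The reduction
  modulo $\eps$ of an invariant of $R'$ thus has derivative zero, and lies in $S
  [[t^p]]$.
\end{proof}

\subsection{Local normal forms}

It remains to bring local actions into these forms over a field that is
separably closed, but not perfect. Over $K$ this is classical; see for
instance~\cite{bm,ck}.

\begin{lemma}\label{lem:normal}
  Let $Y$ be a curve over a separably closed field $k \subset K$, and let $V \neq
  1$ be a finite $p$-group of $k$-automorphisms of $Y$ that fixes a point $x \in
  Y (K)$.
  \begin{enumerate}[(i)]
    \item Suppose that $x$ is $k$-rational, and that $V$ has order $p$ or is
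      weakly ramified at $x$. Then there are a uniformizer $z$ of
      $\widehat{\oO}_{Y,x}$, an integer $m \geq 1$ prime to $p$, and an injective
      homomorphism $\phi : V \to k$ such that
      \begin{equation}\label{eq:transl}
        v (z^{-m}) = z^{-m} + \phi (v) .
      \end{equation}
      In the weakly ramified case, $m = 1$.
    \item If $x$ is not $k$-rational, then $p$ divides $i_x (v)$ for every
      $k$-automorphism $v \neq 1$ of $Y$ that fixes $x$.
    \item If $x$ is not $k$-rational and $V = \langle \sigma \rangle$ has order
      $p$, then there is a function $y \in k (Y)$, regular at $x$, such that $dy
      (x) \neq 0$ and $\sigma (y) - y$ is invariant.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Let $z_0$ be a uniformizer defined over $k$. We claim that there is a
  series $u = z_0^{-m} + \cdots$ in $K ((z_0))$, with $m$ prime to $p$, such that
  $v (u) - u \in K$ for all $v \in V$. If $V$ has order $p$, then this is
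  Artin--Schreier theory. If $V$ is weakly ramified, then realize the local
  action on a $V$-cover of $\PP^1_K$ that is totally ramified at one point and
  unramified elsewhere~\cite[Thm.~1.4.1]{katz}. The different has degree $2 (\# V
  - 1)$, so this cover has genus $0$. The group $V$ then acts on it by
  translations, and the claim holds with $m = 1$.

  Choose a $k$-linear map $K \to k$ that sends $1$ to $1$, and apply it to the
  coefficients of $u$. This operation commutes with $V$. So we may assume that $u
  \in k ((z_0))$, and take $z = u^{-1/m}$.

  (ii) The fixed scheme of $v$ is finite over $k$. Its component through $x$ is
  geometrically connected, of degree $i_x (v)$, and its residue field is a
  nontrivial purely inseparable extension of $k$.

  (iii) Let $m + 1 = i_x (\sigma)$. In the completed function field of $Y_K$ at
  $x$, there is an element $u$ of valuation $-m$ with $\sigma (u) = u + 1$. By
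  (ii), some power of the norm of a uniformizer has valuation $m + 1$.
  Multiplying $u$ by this power, we get a uniformizer that is killed by $(\sigma
  - 1)^2$.

  Now $(\sigma - 1)^2$ is an endomorphism of the coherent $\oO_{Y/V}$-module
  $\oO_Y$, so its kernel commutes with extension of scalars and with completion.
  Our uniformizer is therefore a linear combination of functions in $k (Y)$ that
  are regular at $x$ and killed by $(\sigma - 1)^2$, with invariant formal
  coefficients. The differentials of these coefficients vanish at $x$. Hence the
  differential of one of the functions does not.
\end{proof}

We will also use that the stabilizers of a $p$-group acting faithfully on an
ordinary curve $Y$ are weakly ramified~\cite[Thm.~2]{nakajima}. This holds in
every genus. Indeed, write $\Delta$ for the genus minus the $p$-rank. For
$\sigma$ of order $p$, the Riemann--Hurwitz and Deuring--Shafarevich formulas
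give
\begin{equation*}
  2 \Delta (Y) = 2 p \, \Delta (Y / \sigma) + (p - 1) \sum_{\sigma x = x} (i_x
  (\sigma) - 2) .
\end{equation*}
So if $\Delta (Y) = 0$, then no second ramification group contains an element of
order $p$.

\section{The inseparable extension}\label{sec:insep}

We detect $q$-th powers by means of Taylor expansions. Let $b_1 , \ldots , b_d$
be a $p$-basis of $\kappa$. As $\kappa$ is the separable closure of a finitely
generated field, it is separable and algebraic over the rational function field
$\FF_p (b_1 , \ldots , b_d)$. So the inclusion $\kappa \subset K$ lifts uniquely
to a homomorphism
\begin{equation*}
  \tau : \kappa \longrightarrow R = K [[t_1 , \ldots , t_d]] , \qquad b_i
  \longmapsto b_i + t_i .
\end{equation*}
The linear coefficients of $\tau (a)$ are the partial derivatives $\partial a /
\partial b_i$, which all vanish if and only if $a \in \kappa^p$. By induction on
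$n$, we get
\begin{equation}\label{eq:taylor}
  a \in \kappa^{p^n} \iff \tau (a) \in K [[t_1^{p^n} , \ldots , t_d^{p^n}]] .
\end{equation}
The curve $\xX = X_{\kappa} \otimes_{\tau} R$ is a $P$-deformation of $X$ for
every $p$-subgroup $P$ of $G$, with trivial action on $R$. If $F$ is in the local
ring of $\Mm$ at $[X]$ and has value $F (X) \in \IX$, then $F (\xX) = \tau (F
(X))$.

\subsection{Odd characteristic}

\begin{proposition}\label{prop:odd}
  Let $p$ be odd, and let $P \subset G$ be a $p$-subgroup. Suppose that
  \begin{enumerate}[(a)]
    \item $P$ normalizes a subgroup $C \subset G$ of order prime to $p$ for which
      $X / C$ is ordinary, or
    \item all stabilizers $P_x$ have order at most $p$.
  \end{enumerate}
  Then $\IX \subset \MX^{\, \# P}$.
\end{proposition}
\begin{proof}
  Let $x$ be a point with $P_x \neq 1$. We first show that one of the following
  holds:
  \begin{enumerate}[(I)]
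    \item $x$ is $\kappa$-rational, and $P_x$ acts as in~\eqref{eq:transl} over
      $\kappa$;
    \item $x$ is not $\kappa$-rational, and $P_x$ has order $p$.
  \end{enumerate}
  In case (b) this is Lemma~\ref{lem:normal}(i). In case (a), $P_x$ acts
  faithfully on $X_{\kappa} / C$, and it is weakly ramified at the image $x'$ of
  $x$. Since $p \neq 2$, Lemma~\ref{lem:normal}(ii) shows that $x'$ is
  $\kappa$-rational. Then so is $x$: either $X \to X / C$ is \'etale at $x$, or
  we can apply the same lemma to a nontrivial $v \in C_x$, for which $i_x (v) =
  1$. Finally, let $z'$ be the uniformizer at $x'$ from
  Lemma~\ref{lem:normal}(i). Its pullback to $X_{\kappa}$ is of the form $z^m$,
  where $m = \# C_x$ and $z$ is a uniformizer at $x$. So (I) holds.

  We now adjoin a new set of variables $s_j$ to $R$ for one point $x$ in each
  orbit with nontrivial stabilizers, and express the local deformation of $\xX$
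  at $x$ in these variables.

  In case (I), this local deformation is given by $v (z^{-m}) = z^{-m} + \tau
  (\phi (v))$. The non-injective elements of $\Hom (P_x , K)$ lie in finitely
  many hyperplanes, so this space has a basis $\lambda_1 , \ldots , \lambda_r$ of
  injective homomorphisms. Write $\tau \phi = \phi + \sum_j c_j \lambda_j$ with
  $c_j \in \mm_R$. We send $s_j$ to $c_j$, and lift the local deformation to
  \begin{equation}\label{eq:lift}
    v (z^{-m}) = z^{-m} + \phi (v) + \sum_j s_j \lambda_j (v) .
  \end{equation}
  By Lemma~\ref{lem:twistI}, this lift is twistable with respect to each $s_j$.

  In case (II), we have $x \notin D$. Take the function from
  Lemma~\ref{lem:normal}(iii), pull it back to $\xX$, and subtract its value at
  $x$. This gives a coordinate $y$ with $\widehat{\oO}_{\xX,x} = R [[y]]$ for
  which $h = \sigma (y) - y$ is invariant. The norm $w = y^p - h^{p-1} y$ of $y$
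  has valuation $p$ modulo $\mm_R$, so $R [[y]]$ is free of rank $p$ over $R
  [[w]]$. Both rings are normal domains, so $R [[w]]$ is the full ring of
  invariants, and $h \in R [[w]]$. We send $s_j$ to $t_j$ for $1 \leq j \leq d$,
  and lift the local deformation by the base change $t_j \mapsto s_j$. By
  Lemma~\ref{lem:twistII}, this lift is twistable with respect to each $s_j$.

  Let $R'$ be the power series ring over $K$ in the $t_i$ and all the new
  variables, with trivial action. Lemma~\ref{lem:patch} gives a lift $\xX'$ of
  $\xX$ to $R'$ with the local deformations above. Each new variable occurs in
  the local deformations along a single orbit, and the $t_i$ occur in none of
  them. So Proposition~\ref{prop:key}(i) applies to each variable of $R'$ in
  turn, where for the $t_i$ we use a point with trivial stabilizer. It shows that
  $F (\xX')$ is a series in the $\# P$-th powers of all variables. As $K$ is
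  perfect, $F (\xX')$ is a $\# P$-th power in $R'$. Hence its image $\tau (F
  (X))$ is a $\# P$-th power in $R$.

  By~\eqref{eq:taylor}, we have $F (X) = a^{\# P}$ for some $a \in \kappa$. This
  $a$ is purely inseparable over $\IX$, so it lies in $\MX$. Since every element
  of $\IX$ is of the form $F (X)$, the proposition follows.
\end{proof}

\begin{theorem}\label{thm:odd}
  Let $X$ be a marked curve over an algebraically closed field of odd
  characteristic $p$, and let $q$ be the $p$-part of $\# \Aut (X)$.
  \begin{enumerate}[(i)]
    \item Suppose that $\Aut (X)$ has a normal subgroup $C$ of order prime to $p$
      for which $X / C$ is ordinary, or that no point stabilizer in $\Aut (X)$
      has order divisible by $p^2$. Then
      \begin{equation*}
        \IX = \MX^{\,q} .
      \end{equation*}
      In particular, this holds if $X$ is hyperelliptic, ordinary, or of genus
      $0$.
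    \item For every $X$ with $q > 1$, we have $\MX^{\,q} \subset \IX \subset
      \MX^{\,p}$. Consequently, $\IX = \MX$ if and only if $q = 1$ or $X$ has a
      model over a finite field.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Combine~\eqref{eq:easy} with Proposition~\ref{prop:odd}, taking for $P$ a Sylow
  subgroup in (i) and a subgroup of order $p$ in (ii). For the final statement,
  note that the finitely generated field $\MX$ is perfect if and only if it is
  finite, that is, if and only if $\kappa = \overline{\FF}_p$.
\end{proof}

\subsection{Characteristic 2}

Theorem~\ref{thm:odd} is false for $p = 2$. For instance, the generic curve of
genus $2$ has $q = 2$, while $\IX = \MX$ because $G$ acts trivially on $A$. For
ordinary curves we can say exactly what happens instead.

Let $p = 2$, let $X$ be an ordinary marked curve with $q > 1$, and let $P$ be a
Sylow $2$-subgroup of $G$. Let $\kappa'$ be the finite extension of $\kappa$
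generated by the points $x$ with $P_x \neq 1$. For such a point, and for
nontrivial $v , v' \in P_x$, let $\rho_x (v,v')$ be the value at $x$ of $(v (z) -
z) / (v' (z) - z)$. It does not depend on the uniformizer $z$, and it equals
$\phi (v) / \phi (v') \in \kappa'$ in the notation of~\eqref{eq:transl}.

\begin{theorem}\label{thm:two}
  Let $E$ be the field generated over $\kappa'^{\,2}$ by the elements $\rho_x
  (v,v')$. Then $\IX^s = E^{q/2}$, and hence $\IX = \MX \cap E^{q/2}$.
\end{theorem}
\begin{proof}
  We construct $\tau$ and $\xX$ as above, but from $\kappa'$ instead of $\kappa$.
  Given a field $E_1$ between $\kappa'^{\,2}$ and $\kappa'$, we can choose the
  $2$-basis in such a way that $E_1 = \kappa'^{\,2} (b_1 , \ldots , b_e)$. Then
  $E_1$ is the common kernel of the $\partial / \partial b_i$ with $i > e$. With
  $R_1 = K [[t_1 , \ldots , t_e , t_{e+1}^2 , \ldots , t_d^2]]$, we deduce
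  from~\eqref{eq:taylor} that
  \begin{equation}\label{eq:taylor2}
    a \in E_1^{2^n} \iff \tau (a) \in R_1^{2^n} \qquad (a \in \kappa' , \; n \geq
    0) ,
  \end{equation}
  where $R_1^{2^n}$ is the subring of $2^n$-th powers.

  We first show that $\IX^s \subset E^{q/2}$. Take $E_1 = E$. Over $\kappa'$, the
  local actions have the form~\eqref{eq:transl} with $m = 1$, and after rescaling
  $z$ the homomorphisms $\phi$ take values in $E$. Construct $\xX'$
  from~\eqref{eq:lift} as before, but now let the $\lambda_j : P_x \to \FF_2$ be
  dual to a basis $v_j$ of $P_x$. Then $c_j = \tau (\phi (v_j)) - \phi (v_j)$
  lies in $R_1$. The action of $\ker \lambda_j$ does not involve $s_j$. So the
  two parts of Proposition~\ref{prop:key} show that $F (\xX')$ is a series in the
  $t_i^q$ and the $s_j^{q/2}$. Hence $\tau (F (X)) \in R_1^{q/2}$, and $F (X) \in
  E^{q/2}$. As $E^{q/2}$ is separably closed, the inclusion follows.

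  Next we show that $\kappa'^{\,q} \subset \IX^s$. Let $v \in P_x$ be an
  involution. Let $\oO$ be the local ring of the universal curve over $A$ at the
  closed point of $X_{\kappa}$ below $x$, and choose $z \in \oO$ with $dz (x)
  \neq 0$ on $X$. The residue field of $\oO$ is purely inseparable over $\kappa$
  and separable over $\kappa (z (x))$, so it equals $\kappa (z (x))$. Since $A$
  is henselian and $i_x (v) = 2$, the algebra $\oO / (v (z) - z)$ is free of rank
  $2$ over $A$. The involution $v$ acts on this algebra and fixes the class of
  $z$. The norm of this class is thus a $v$-invariant element of $A$, which
  reduces to $z (x)^2$. Lemma~\ref{lem:norm} gives $z (x)^q \in \IX^s$, as well
  as $\kappa^q \subset \IX^s$.

  We now know that $\IX^s = E_1^{q/2}$ for a field $E_1$ between $\kappa'^{\,2}$
  and $E$, and we adapt $\tau$ to this field. It remains to prove that $\rho =
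  \rho_x (v,v')$ lies in $E_1$ when $V = \langle v , v' \rangle$ has order $4$.
  Let $\widehat{A}$ be the universal deformation ring of $X$ over $K$, and let
  $\pi : \widehat{A} \to R$ be the $G$-invariant homomorphism that classifies
  $\xX$. The ring $\widehat{A}^G$ is the completed local ring of $\Mm_K$ at
  $[X]$. It is topologically generated over $K$ by the functions $F$, so $\pi
  (\widehat{A}^G) \subset R_1^{q/2}$. It is enough to find $\theta \in
  \widehat{A}^V$ with $\pi (\theta) = \tau (\rho)^2$. Indeed, \eqref{eq:norm}
  then yields an element of $\widehat{A}^G$ with image $\tau (\rho)^{q/2}$, and
  we conclude by~\eqref{eq:taylor2}.

  Let $Y$ be the line $\PP^1_K$, marked by the four points of $\phi (V)$, on
  which $V$ acts by the translations $u \mapsto u + \phi (v)$. Its local action
  at $\infty$ is that of $V$ on $X$ at $x$. Apply Lemma~\ref{lem:patch} to $Y$
  and to the surjection of $V$-rings $\widehat{A} \to K$. We get a
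  $V$-deformation $\yY$ of $Y$ over $\widehat{A}$ whose local deformation at
  $\infty$ is that of the universal deformation of $X$ at $x$. The group $V$
  permutes the four marked sections of $\yY$ by double transpositions, so their
  cross-ratio $\theta$ is in $\widehat{A}^V$.

  After base change by $\pi$, the group $V$ acts $R$-linearly on $\yY_R \cong
  \PP^1_R$ and fixes the section $z = 0$. If we put this section at infinity,
  then $V$ acts by translations. Comparison with the local action shows that
  these are proportional to $\tau \phi$. In characteristic $2$, the points $u , u
  + a , u + a' , u + a + a'$ have cross-ratio $(a / a')^2$ in a suitable order.
  For this order we obtain $\pi (\theta) = \tau (\rho)^2$.
\end{proof}

\section{Obstruction and descent for hyperelliptic curves}\label{sec:descent}

In this section $k$ is an arbitrary field of characteristic $p \neq 2$ with
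algebraic closure $K$, and $X : y^2 = f$ is an unmarked hyperelliptic curve of
genus $g \geq 2$ over $K$. We now write $D \subset \PP^1_K$ for its branch locus,
so that $\Gbar = \Aut (\PP^1 , D)$. The \emph{absolute invariants} of $X$ are the
values at the binary form $f$ of the quotients of homogeneous $\SL_2$-invariants
of equal degree, with coefficients in the prime field, whose denominator does not
vanish at $f$. They make up the field of invariants of the marked curve $(\PP^1 ,
D)$.

\subsection{The descent criterion}

\begin{proposition}\label{prop:hyp}
  The curve $X$ and the marked curve $(\PP^1 , D)$ have the same field of moduli
  and the same field of invariants. The field $\MX$ consists of the $q$-th roots
  of the absolute invariants of $X$.
\end{proposition}
\begin{proof}
  Over a separably closed field, $X$ has a model if and only if $(\PP^1 , D)$
  does. Moreover, their isomorphism classes are fixed by the same automorphisms
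  of $K$. So their fields of moduli agree. Since $p \neq 2$, the value of $q$ is
  also the same. Now apply Theorem~\ref{thm:odd}(i) to both, or~\eqref{eq:easy}
  if $p = 0$.
\end{proof}

For fields that contain $\MX$, we use the following results of
Bresciani~\cite[Cor.~3, Thm.~5, Lem.~11]{bresciani}. They apply by
Remark~\ref{rem:gerbe}, and they do not require $k$ to be perfect. If $\MX
\subset k$, then $\PP^1 / \Gbar$ has a canonical model $B_0$ over $k$. It is a
smooth conic whose formation commutes with extension of $k$, and it has these
properties.
\begin{itemize}
  \item[(B1)] The divisor $D$ is $\PGL_2 (K)$-equivalent to a divisor defined
    over $k$ if and only if $B_0 (k) \neq \emptyset$.
  \item[(B2)] If $B_0 (k) = \emptyset$, then $\Gbar$ is tamely cyclic, possibly
    trivial. In this case, $(\PP^1 , D)$ has a model over $k$ if and only if $\#
    \Gbar$ is odd.
\end{itemize}

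\begin{theorem}\label{thm:main}
  Let $k$ be any field of characteristic $p \neq 2$. Let $X$ be a hyperelliptic
  curve of genus $g$ over $K$ with $[X] \in \Mm_g (k)$, and let $q$ be the
  $p$-part of $\# \Aut (X)$.
  \begin{enumerate}[(i)]
    \item If $\Gbar$ is not tamely cyclic, then the following are equivalent:
      \begin{itemize}
        \item $X$ has a model over $k$;
        \item $X$ has a hyperelliptic model over $k$;
        \item $[X] \in \Mm_g (k^q)$, that is, the absolute invariants of $X$ are
          $q$-th powers in $k$.
      \end{itemize}
      The extensions of $k$ over which $X$ has a model are exactly those that
      contain $k \, \IX^{1/q}$.
    \item If $\Gbar$ is tamely cyclic, then $B_0$ is defined over $k$, and $X$
      has a hyperelliptic model over $k$ if and only if $B_0 (k) \neq \emptyset$.
      It has a model over $k$ if and only if $B_0 (k) \neq \emptyset$ or both $g$
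      and $\# \Gbar$ are odd. Each of these conditions holds over $k$ if and only
      if it holds over the perfect closure of $k$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) By Proposition~\ref{prop:hyp}, the third condition says that $\MX \subset
  k$. It is therefore necessary for the existence of a model. If it holds, then
  $B_0$ is defined over $k$ and has a rational point by (B2). By (B1), we may
  assume that $D$ is cut out by a binary form $f_0$ over $k$, and $y^2 = f_0$ is
  a hyperelliptic model. The last statement follows by applying this to the
  extensions of $k$.

  (ii) Here $q = 1$, so $\MX = \IX \subset k$, and the first assertion is (B1).
  Suppose that $B_0 (k) = \emptyset$. The curve $X$ has a model over $k$ if and
  only if $(\PP^1 , D)$ has a model $(Q_0 , D_0)$ for which $\oO (D_0)$ is a
  square in the Picard group of $Q_0$. By (B2), a model $(Q_0 , D_0)$ exists if
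  and only if $\# \Gbar$ is odd. By (B1), the conic $Q_0$ then has no rational
  point, so the degree identifies its Picard group with the even integers. Hence
  $\oO (D_0)$ is a square if and only if $g + 1$ is even. Finally, a conic
  without a rational point does not acquire one over a finite purely inseparable
  extension, since such an extension has odd degree.
\end{proof}

\begin{remark}
  Part (ii) does not depend on Theorem~\ref{thm:odd}. It shows that when $\Gbar$
  is nontrivial and tamely cyclic, the criterion of~\cite[Thm.~3.14]{lrs},
  applied over the perfect closure, decides the problem over $k$. If $k$ is
  perfect, then the third condition in (i) always holds, and we recover the
  theorem of Huggins~\cite{huggins}.
\end{remark}

\subsection{The degree of a field of definition}

Suppose that $q = p^r > 1$. After a change of coordinates, a Sylow $p$-subgroup
of $\Gbar$ consists of the translations by an additive subgroup $V \subset K$ of
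order $q$. The set $D$ then consists of some number $m \geq 1$ of cosets of $V$,
possibly together with $\infty$. In other words, $X$ has an equation
\begin{equation}\label{eq:wildform}
  y^2 = h (L (x)) , \qquad L = \prod_{v \in V} (x - v) = x^q + \sum_{i < r} l_i
  x^{p^i} , \qquad h = T^m + \sum_{j < m} h_j T^j ,
\end{equation}
and $2g + 2$ equals $m q$ or $m q + 1$.

\begin{theorem}\label{thm:degree}
  Let $g \geq 2$ and $p \neq 2$. Let $\delta = p^{\lfloor (2g+2)/p \rfloor - 1}$
  if $p$ divides $(2g+1)(2g+2)$, and let $\delta = 1$ otherwise.
  \begin{enumerate}[(i)]
    \item Every hyperelliptic curve $X$ of genus $g$ with $[X] \in \Mm_g (k)$ has
      a hyperelliptic model over an extension of $k$ of degree at most $2$ if $q
      = 1$, and of degree at most $\delta$ if $q > 1$.
    \item There are a field $k$ of characteristic $p$ and a curve $X$ as in (i)
      that has no model over any extension of $k$ of degree less than $\delta$.
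  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) If $q = 1$, then it suffices to split the conic $B_0$. Let $q = p^r > 1$.
  By~\eqref{eq:wildform}, $p$ divides $(2g+1)(2g+2)$ and $\lfloor (2g+2)/p
  \rfloor = m p^{r-1}$. By Theorem~\ref{thm:main}(i), there is a hyperelliptic
  model over an extension of degree at most $[\IX^{1/q} : \IX] = q^d$, where $d$
  is the transcendence degree of $\IX$ over $\FF_p$.

  After an affine change of coordinates, we have $0 \in D$ and $1 \in V$. Then
  $X$ is defined over the field generated by $r - 1$ further basis vectors of $V$
  and by representatives of $m - 1$ further cosets. So $d \leq m + r - 2$, and we
  conclude by the inequality
  \begin{align*}
    (m p^{r-1} - 1) - r (m + r - 2) & = m (p^{r-1} - r) - (r-1)^2 \\
    & \geq 3^{r-1} - r - (r-1)^2 \geq 0 .
  \end{align*}

  (ii) We may assume that $\delta > 1$. Let $m = \lfloor (2g+2)/p \rfloor$, let
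  $a_2 , \ldots , a_m$ be algebraically independent over $\FF_p$, and consider
  the genus $g$ curve
  \begin{equation*}
    X : y^2 = (x^p - x) \prod_{i=2}^{m} (x^p - x - a_i) .
  \end{equation*}
  It has the automorphism $x \mapsto x + 1$, so $q \geq p$. The cross-ratios of
  its branch points lie in $\kappa$, and three of these points are $0$, $1$ and
  $2$. So $\kappa$ contains all the $a_i$, and $d = m - 1$. For $k = \IX$, every
  field of definition contains $k^{1/q}$, which has degree $q^{m-1} \geq \delta$
  over $k$.
\end{proof}

\subsection{Explicit descent}

In many cases, both fields and an optimal model can be read off
from~\eqref{eq:wildform}. Give $l_i$ the weight $q - p^i$ and $h_j$ the weight $q
(m - j)$; these weights describe the effect of rescaling $x$. If $p$ does not
divide $m$, then we can arrange that $h_{m-1} = 0$ by translating $x$.

\begin{proposition}\label{prop:explicit}
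  Suppose that $q > 1$, that the Sylow $p$-subgroup of $\Gbar$ is normal, and
  that $p$ does not divide $m$. Choose an equation~\eqref{eq:wildform} with
  $h_{m-1} = 0$. Then $\MX$ is generated by the Laurent monomials of weight $0$
  in the nonzero coefficients $l_i$ and $h_j$, and $\IX$ is generated by their
  $q$-th powers. If $x$ is rescaled so that a Laurent monomial of minimal
  positive weight equals $1$, then~\eqref{eq:wildform} is a model over $\MX$.
\end{proposition}
\begin{proof}
  Let $k_1$ be the field generated by the monomials of weight $0$. After the
  rescaling, every nonzero coefficient equals such a monomial. So we get a model
  over $k_1$, and $\MX \subset k_1$.

  The point $\infty$ is the unique fixed point of the unique Sylow $p$-subgroup.
  Hence two equations of the given shape for $X$ differ by a substitution $x
  \mapsto \mu x + c$, and $h_{m-1} = 0$ forces $L (c) = 0$. So the monomials of
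  weight $0$ depend only on the isomorphism class of $X$. In particular, they are
  fixed by all $\sigma \in \Aut (K)$ with $X^{\sigma} \cong X$. They also lie in
  $\kappa$, because an equation of the given shape exists over $\kappa$: the
  fixed point is rational by Lemma~\ref{lem:normal}(ii), and the separable
  polynomial $L$ maps $\kappa$ onto itself. Therefore $k_1 \subset \MX$. The
  statement on $\IX$ follows from Proposition~\ref{prop:hyp}.
\end{proof}

\section{Examples}\label{sec:ex}

We begin with the smallest case in which the inseparable obstruction occurs.

\begin{example}
  Let $p = 3$, let $a$ be transcendental, and consider the genus $2$ curve
  \begin{equation*}
    X : y^2 = (x^3 - x)^2 - a ,
  \end{equation*}
  for which $q = 3$. Its Igusa invariants~\cite{igusa} are
  \begin{equation*}
    (J_2 : J_4 : J_6 : J_8 : J_{10}) = (1 : 0 : a^3 : a^3 : a^3) .
  \end{equation*}
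  They involve only $a^3$, as Theorem~\ref{thm:odd} predicts. We have $\IX =
  \FF_3 (a^3)$ and $\MX = \FF_3 (a)$. So over the global field $k = \FF_3 (b)$,
  the point $(1 : 0 : b : b : b)$ of $\Mm_2 (k)$ does not come from a curve over
  any separable extension of $k$, and in particular not over a quadratic one.
\end{example}

\begin{example}
  For $g = 3$, the only odd prime that divides $(2g+1)(2g+2)$ is $7$, and for
  this prime $\delta = 1$. So the inseparable obstruction never occurs for
  hyperelliptic curves of genus $3$ in odd characteristic. For $g = 4$, on the
  other hand, we have $\delta = 9$ if $p = 3$ and $\delta = 5$ if $p = 5$.
\end{example}

The next example shows that $p$-th roots do not always suffice.

\begin{example}
  Let $p = 3$, let $j$ be transcendental, and consider the genus $4$ curve
  \begin{equation*}
    X : y^2 = x^9 + j x^3 + j x .
  \end{equation*}
  Here $q = 9$ and $m = 1$. By Dickson's classification of the finite subgroups
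  of $\PGL_2 (K)$, the Sylow subgroup is normal, since $V$ is not a multiple of
  $\FF_9$. The monomials of weight $0$ are the powers of $l_1^4 / l_0^3 = j$. So
  Proposition~\ref{prop:explicit} gives $\MX = \FF_3 (j)$ and $\IX = \FF_3
  (j^9)$. No knowledge of the invariants of binary decimics in characteristic $3$
  is needed for this.
\end{example}

\begin{example}
  Theorem~\ref{thm:odd} also contains a familiar fact on elliptic curves. Let $p$
  be odd, and let $X$ be an elliptic curve over $k$ with a rational point of
  order $p^n$. Mark $X$ by the subgroup generated by this point. Then $p^n$
  divides $q$, and the $j$-invariant of $X$ lies in $\IX$. It is therefore a
  $p^n$-th power in $k$.
\end{example}

\section{Conclusions and remaining questions}\label{sec:conc}

Theorems~\ref{thm:main} and~\ref{thm:degree} remove the perfectness hypothesis
from the descent theory of hyperelliptic curves in characteristic $p \neq 2$.
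Given the invariants of such a curve over an arbitrary field, they describe all
fields of definition and bound the degree of the extension needed. The two
obstructions never occur together: the conic can only be nontrivial if $q = 1$,
and the inseparable extension only if $q > 1$.

Two questions are left open. First, we do not know whether $\IX = \MX^{\,q}$
holds for all curves in odd characteristic. For curves outside
Theorem~\ref{thm:odd}(i), we only obtain $\MX^{\,q} \subset \IX \subset \MX^{\,
\# P}$ for each subgroup $P$ as in Proposition~\ref{prop:odd}. What is missing is
local, namely an analogue of Lemmata~\ref{lem:twistI} and~\ref{lem:twistII} for
general actions of groups of order at least $p^2$ on a formal disc.

Second, Theorem~\ref{thm:two} does not cover non-ordinary curves in
characteristic $2$, even when these are hyperelliptic. It shows that any general
formula in this characteristic has to involve the local actions at the fixed
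points, and not just the order of the automorphism group.

\end{document}
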